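# Real Analytic Mappings on Convex and Subanalytic Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the exponential law for real analytic mappings from open domains to all subanalytic sets and to all closed convex subsets of convenient vector spaces, with or without interior points. In particular, closed convex sets form a cartesian closed category. The sets on which the law holds are characterized by a boundedness condition.

We also show that a function which is real analytic along real analytic surfaces is automatically smooth if its domain is a closed semianalytic set, a closed convex subset of a Fréchet space, or a simple set with polynomial cusps. The last case answers a question of Rainer. For closed subanalytic sets the statement is false.

**Contents**

0. Introduction
1. Real analytic mappings on subsets
2. Hartogs' theorem on horns
3. Continuity on subanalytic and convex sets
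4. Cartesian closedness
5. Automatic smoothness

## 0. Introduction

One often needs calculus on sets which are not open, such as cones of positive functions, sets of probability measures, or singular varieties. The real analytic mappings of Kriegl and Michor [10] make sense on any subset of a convenient vector space, since they are defined by preserving smooth curves and real analytic curves. The main theorem of that paper, [10], 5.12, is the exponential law
$$C^\omega(X\times Y,G)\cong C^\omega(X,C^\omega(Y,G)) \tag{$*$}$$
for $c^\infty$-open sets $X$ and $Y$. Its smooth counterpart holds for arbitrary sets, but $(*)$ does not, see 1.4.

Kriegl [9] proved $(*)$ for convex sets with nonempty interior. Rainer [14] proved it for closed subanalytic subsets of $\mathbb R^n$ which are fat (the interior is dense) and simple (the interior is locally connected at the boundary). Both arguments extend functions analytically across the boundary, and both need interior points.

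We prove $(*)$ for **all subanalytic sets**, which need not be closed, fat, or simple, and for **all closed convex sets** in convenient vector spaces, see 4.5. The theorem contains the three results just quoted, and the two factors may be of different types. Closed convex sets then form a cartesian closed category, see 4.6. A necessary and sufficient condition for $(*)$ is given in 4.3. It is analytic in nature, and we have no geometric description of all sets satisfying it.

Our tool is the class of functions which are real analytic along real analytic surfaces, with no smoothness assumed. On open subsets of $\mathbb R^n$ these are the real analytic functions, by Bochnak and Siciak [3]. Rainer [13], [14] obtained an exponential law for this wider class and showed that it coincides with $C^\omega$ on Lipschitz sets and on certain cuspidal sets in the plane. In [13] he left open the case of Hölder sets and of simple fat closed subanalytic sets in higher dimensions. We settle it in 2.3, with the optimal degree for the test surfaces.

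The last section asks how far smoothness can be dropped from the definition on sets without interior points. It can be dropped on closed convex subsets of Fréchet spaces (5.2) and on all closed semianalytic sets (5.5). For the curve $x^3=y^2$ the latter statement is the theorem of Joris [8] that $g$ is smooth whenever $g^2$ and $g^3$ are. Smoothness cannot be dropped on closed convex sets in general (5.3), nor on closed subanalytic sets (5.7), although $(*)$ holds there.

## 1. Real analytic mappings on subsets

**1.1. Review of the open case.** The letters $E,G$ denote convenient vector spaces, and $E'$ is the space of bounded linear functionals. We write $E_B$ for the Banach space spanned by a closed bounded absolutely convex set $B$. A sequence is *Mackey convergent* if it converges in some $E_B$. A set is *$c^\infty$-open* (*$c^\infty$-closed*) if its trace on each $E_B$ is open (closed). A curve is smooth or real analytic if its composites with all $\lambda\in E'$ are. We use the following facts; the numbers in brackets refer to [10].

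1. A linear functional is bounded if and only if it is real analytic along real analytic curves (1.9). A family of linear maps generating the bornology detects smooth and real analytic curves (1.11).
2. On a Banach space, a series of bounded $k$-homogeneous polynomials which converges on an absorbing set converges uniformly on a ball of the complexification (2.2). Real analytic functions on open subsets of Banach spaces, and real analytic curves in Banach spaces, extend holomorphically (2.4, 1.6, 1.7).
3. A subset of $C^\omega(\mathbb R,\mathbb R)$ is bounded if and only if, for each compact interval, its elements have uniformly bounded holomorphic extensions to a common neighborhood of that interval (3.4, 3.13).
4. The law $(*)$ and its smooth counterpart hold for $c^\infty$-open sets (5.12, 1.3). Exchanging the variables identifies smooth curves in $C^\omega(\mathbb R,\mathbb R)$ with real analytic curves in $C^\infty(\mathbb R,\mathbb R)$ (5.10).

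**1.2. Definition (Real analytic mappings).** Let $X\subseteq E$ be any subset. A mapping $f:X\to G$ is *real analytic* if $f\circ c$ is $C^\alpha$ for every $C^\alpha$-curve $c:\mathbb R\to X$, for both $\alpha=\infty$ and $\alpha=\omega$. The space $C^\omega(X,G)$ of these mappings carries the structure generated by
$$C^\omega(X,G)\to C^\alpha(\mathbb R,\mathbb R),\qquad f\mapsto\lambda\circ f\circ c\qquad(\lambda\in G').$$
It is convenient. A linear map from a convenient vector space into it is bounded as soon as its composites with all point evaluations are. The proofs in [10], 5.5 and 5.6, do not use that the domain is open; see also [14].

**1.3. Review of subanalytic sets.** We need five results from [2]. A *quadrant* in $\mathbb R^n$ is a set defined by prescribing the sign ($+$, $-$ or $0$) of each coordinate.

1. A closed subanalytic set is the image of a real analytic manifold under a proper real analytic map (0.1).
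2. If $X\subseteq\mathbb R^n$ is subanalytic and $K$ is compact, there are finitely many real analytic maps $\varphi_i:\mathbb R^n\to\mathbb R^n$ and compact sets $L_i$ such that $\bigcup\varphi_i(L_i)$ is a neighborhood of $K$ and each $\varphi_i^{-1}(X)$ is a union of quadrants (0.2).
3. A nonzero real analytic function on a connected manifold becomes locally a monomial times a unit after composition with a suitable proper real analytic surjection, which is a local isomorphism on a dense open set (4.9).
4. A closed semianalytic set is locally a finite union of sets $\{g_1\ge0,\dots,g_s\ge0\}$ with real analytic $g_j$ (2.8).
5. A continuous subanalytic function $\Theta$ on a compact subanalytic set is Hölder continuous. If it has zeros, then $\operatorname{dist}(z,\Theta^{-1}(0))\le C|\Theta(z)|^\theta$ for some $C,\theta>0$ (6.4).

**1.4. Example.** *The law $(*)$ fails for $X=G=\mathbb R$ and the compact, fat, simple set*
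$$Y=\{(x,y):0\le x\le1,\ x^{\sqrt2}\le y\le2x^{\sqrt2}\}.$$

*Proof.* Put $f(s,x,y)=e^{-1/x}/(s^2+x^2)$ for $x>0$, and $f=0$ otherwise. This function is smooth on $\mathbb R^3$. A real analytic curve in $Y$ through the origin is constant, since otherwise $\operatorname{ord}y=\sqrt2\operatorname{ord}x$. So $f$ is real analytic on $\mathbb R\times Y$.

The curve $c(t)=(e^{-1/t^2},e^{-\sqrt2/t^2})$ is smooth, and for $t\ne0$ the function $f(\cdot,c(t))$ has poles at $\pm ie^{-1/t^2}$. Hence $s\mapsto f(s,c(\cdot))\in C([0,1])$ has no holomorphic extension near $0$. By 1.1.2, $f^\vee:\mathbb R\to C^\omega(Y,\mathbb R)$ is not real analytic. ∎

This set is definable in a polynomially bounded o-minimal structure. A similar one is used in [13] for a different purpose.

**1.5. Definition (Surface-analytic functions).** A *plot* in $X\subseteq E$ is a real analytic map from an open subset of some $\mathbb R^k$ into $E$ with values in $X$. For $k=2$ we call it a *surface*. A function $f:X\to\mathbb R$ is *surface-analytic* if $f\circ p$ is real analytic for every surface $p$ in $X$.

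Real analytic functions are surface-analytic, and the notion is stable under precomposition with real analytic maps. By [3], a function on an open subset of $\mathbb R^k$, $k\ge2$, is real analytic if its restrictions to all affine 2-planes are. So a surface-analytic function is real analytic along all plots.

**1.6. Lemma.** *A surface-analytic function $f$ on an open subset of a Banach space is real analytic.*

*Proof.* Fix a point $x$ of the domain. The function $f$ is real analytic on each finite dimensional affine subspace through $x$. Hence
$$P_k(y_1,\dots,y_k)=\tfrac1{k!}\,\partial_{t_1}\cdots\partial_{t_k}\big|_{0}\,f\big(x+\textstyle\sum t_iy_i\big)$$
is symmetric and $k$-linear. If $y_1=y_1(s)$ runs through a real analytic curve, the argument of $f$ is a plot in $(s,t)$, so $P_k$ is real analytic in $s$. By 1.1.1 the form $P_k$ is separately bounded, hence bounded.

The series $\sum P_k(y,\dots,y)$ converges on an absorbing set. By 1.1.2 it defines a real analytic function on a ball. This function agrees with $f(x+y)$ on each line through the center. ∎

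## 2. Hartogs' theorem on horns

**2.1. Definition (Cuspidal sets).** Let $X$ be a subset of a Banach space, with interior $X^\circ$. A *horn* at $x\in X$ is a set
$$\{h(t)+t^my:\ 0<t<\varepsilon,\ \|y\|<\varepsilon\}\subseteq X,$$
where $m\ge1$ and $h$ is a polynomial curve with $h(0)=x$. Horns are open and connected. We call $X$ *cuspidal* if each $x\in X$ has a horn and a basis of neighborhoods $U$ with $U\cap X^\circ$ connected.

Open sets and convex sets with nonempty interior are cuspidal. So are Hölder sets and simple fat closed subanalytic sets in $\mathbb R^n$; see [11], [12], [13].

**2.2. Theorem (Hartogs' theorem on cuspidal sets).** *Let $X$ be a cuspidal subset of a Banach space $E$, and let $f:X\to\mathbb R$ be surface-analytic. Then near each point of $X$ the function $f$ is the restriction of a real analytic function on an open subset of $E$.*

Step 1 uses dihedral invariants, as Rainer [13] does in the plane. The new point is to parametrize the horn by more variables than it needs.

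*Proof.* By 1.6, $f$ is real analytic on $X^\circ$. Let $0\in X$, with a horn as in 2.1. We first find a real analytic $F$ near $0$ which agrees with $f$ on a smaller horn.

**Step 1.** *The case $E=\mathbb R^n$.* For $z\in\mathbb C^n=\mathbb R^{2n}$ and $(t,y)\in\mathbb R^n\times\mathbb R^n$ put
$$\sigma(z)=\big((|z_i|^2)_i,\ (\operatorname{Re}z_i^{2m})_i\big),\qquad \Pi(t,y)=h(t_1+\dots+t_n)+\kappa y .$$
The image of $\sigma$ is $\{t_i\ge0,\ |y_i|\le t_i^m\}$. So for small $\kappa>0$ the polynomial map $p=\Pi\circ\sigma$ takes a neighborhood of $0$ into $X$, and $f\circ p$ is real analytic there.

The function $f\circ p$ is invariant under the finite group generated by the maps $z_i\mapsto e^{\pi\sqrt{-1}/m}z_i$ and $z_i\mapsto\bar z_i$. The complexification of $\sigma$ is
$$(z_i,w_i)\mapsto\big(z_iw_i,\ \tfrac12(z_i^{2m}+w_i^{2m})\big).$$
It is proper, and its fibers are the orbits of that group. The holomorphic extension of $f\circ p$ therefore descends to a continuous function $\Gamma$ near $0\in\mathbb C^{2n}$. This function is holomorphic off the branch locus, hence everywhere. Thus
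$$\Gamma=f\circ\Pi\quad\text{on }\{0\le t_i<\delta,\ |y_i|\le t_i^m\}$$
for some $\delta>0$.

Use $(t,\Pi(t,y))$ as coordinates on $\mathbb R^{2n}$. In these coordinates $\partial_t\Gamma=0$ on an open set having $0$ in its closure, hence near $0$. So $\Gamma=F\circ\Pi$ with $F$ real analytic near $0$. Then $F=f$ near $h(t)$ for all small $t>0$. By the identity theorem $F=f$ on a smaller horn.

**Step 2.** *The general case.* Apply Step 1 in each finite dimensional subspace $V$ containing the curve $h$. The resulting germs are compatible with each other. Their Taylor coefficients define symmetric $k$-linear forms $P_k$ on $E$, and
$$P_k=\lim_{t\to0+}\tfrac1{k!}d^kf(h(t))\quad\text{pointwise}.$$
By the Banach–Steinhaus theorem $P_k$ is bounded. By 1.1.2 the Taylor series defines a real analytic function $F$ on a ball. Take a horn with axis $h$ inside this ball. Its trace on each $V$ is connected, so $F=f$ on it.

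**Step 3.** Choose a neighborhood $U$ of $0$ inside the ball such that $U\cap X^\circ$ is connected. Then $F=f$ on $U\cap X^\circ$. Let $x\in X$ be an interior point of $U$, and let $h_x$ be the axis of a horn at $x$. Since $f(h_x(t^2))$ is real analytic in $t$, letting $t\to0$ gives $f(x)=F(x)$. ∎

**2.3. Corollary (Polynomial surfaces).** *Let $X\subseteq\mathbb R^n$ be closed and cuspidal, with horns satisfying $2\max(m,\deg h)\le d$. A function $f:X\to\mathbb R$ extends real analytically to a neighborhood of $X$ if and only if it is real analytic along all germs of polynomial surfaces in $X$ of degree at most $d$.*

*Proof.* In finite dimensions the proof of 2.2 tested $f$ only on affine planes in $X^\circ$, on restrictions of $p$ to affine planes, and on the curves $h_x(t^2)$. All these have degree at most $d$. The local extensions glue by [13], Proposition 2.2. ∎

For simple closed uniformly polynomially cuspidal sets, $d$ may be taken to be the invariant $d(X)$ of [13]. The bound is optimal. As observed there, no nonconstant polynomial curve of degree less than $2D$ in $\{0\le x\le1,\ x^D\le y\le2x^D\}$ passes through the origin.

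## 3. Continuity on subanalytic and convex sets

**3.1. Theorem.** *A surface-analytic function $f$ on a subanalytic set $X\subseteq\mathbb R^n$ is continuous.*

*Proof.* Let $x_\nu\to x$ in $X$. It suffices to find a subsequence along which $f(x_\nu)\to f(x)$. By 1.3.2 we may assume that $x_\nu=\varphi(w_\nu)$, where $\varphi$ is real analytic, the $w_\nu$ lie in one quadrant $Q\subseteq\varphi^{-1}(X)$, and $w_\nu\to w$. Then $\varphi(w)=x\in X$. The set $Q\cup\{w\}$ is convex and has nonempty interior in the span of $Q$. On this set $f\circ\varphi$ is surface-analytic, hence continuous by 2.2. ∎

In a convex set without interior points, a prescribed sequence need not lie in the image of a compact set under a real analytic map. We reach it by analytic continuation instead, using that $\cos(d\zeta)$ is bounded for real $\zeta$ and very large just off the real axis.

**3.2. Lemma (Amplification).** *Let $K$ be a closed convex subset of a Banach space $E$ with $0\in K$, and let $f:K\to\mathbb R$ be surface-analytic. For $\nu\ge1$ let $A_\nu:\mathbb R^{k_\nu}\to E$ be affine with $A_\nu([-1,1]^{k_\nu})\subseteq K$. Let $d_{\nu,j}\ge\nu^2$ be numbers such that*
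$$\|A_\nu(w)\|\le e^{-\nu^2}\quad\text{for all complex }w\text{ with }|w_j|\le e^{d_{\nu,j}}.$$
*Then there are $C,\delta>0$ such that, for large $\nu$, the function $f\circ A_\nu$ on the cube extends holomorphically to the polydisc $\{|w_j|<e^{\delta d_{\nu,j}}\}$ and is bounded by $C$ there.*

*Proof.* For $z=(z_{\nu,j})_{\nu\ge1,\,0\le j\le k_\nu}\in\ell^\infty$ put
$$p(z)=\sum_\nu2^{-\nu-1}\big(1-\cos(\nu^2z_{\nu,0})\big)\,A_\nu\big((\cos(d_{\nu,j}z_{\nu,j}))_{j\ge1}\big).$$
On the complex unit ball the $\nu$-th term has norm at most $2^{-\nu}$, so $p$ is holomorphic there. For real $z$ we have $p(z)\in K$, because $K$ is closed, convex, and contains $0$. By 1.6, $f\circ p$ extends holomorphically, with some bound $C$, to a complex ball of some radius $\varepsilon>0$.

Restrict this extension to the variables $z_{\nu,j}$ with a fixed $\nu$, setting all others equal to $0$. Then only the $\nu$-th term of $p$ survives. Put $d_{\nu,0}=\nu^2$. The restriction is even in each variable, and it has period $2\pi/d_{\nu,j}$ in $z_{\nu,j}$. For large $\nu$ these periods are less than $\varepsilon$. So it extends, with the same bound, to the product of the strips $|\operatorname{Im}z_{\nu,j}|<\varepsilon/2$.

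It therefore descends to a holomorphic function $\Phi$ of the variables $w_j=\cos(d_{\nu,j}z_{\nu,j})$ on a product of ellipses. This product contains the polydisc $\{|w_j|<\sinh(\varepsilon d_{\nu,j}/2)\}$. For real $w$ in the cube and $0\le u\le2^{-\nu}$ we have
$$\Phi(1-2^{\nu+1}u,\,w)=f(uA_\nu(w)).$$
The right side is real analytic for $0<u<1$ and continuous on $[0,1]$, as one sees by substituting $u=\sin^2\theta$. For large $\nu$ the left side is defined for all $u\in[0,1]$. So the identity persists up to $u=1$, which proves the lemma with $\delta=\varepsilon/4$. ∎

**3.3. Theorem.** *Let $K\subseteq E$ be convex and $c^\infty$-closed, and let $f:K\to\mathbb R$ be surface-analytic. If $x_\nu\in K$ is Mackey convergent to $x$, then $f(x_\nu)\to f(x)$.*

*Proof.* We may assume that $x=0$ and, passing to some $E_B$, that $E$ is a Banach space. It suffices to treat a subsequence with $\|x_\nu\|\le e^{-2\nu^2}$. Apply 3.2 with $A_\nu(w)=\frac12(1+w)x_\nu$ and $d_{\nu,1}=\nu^2$. Then $f(x_\nu)$ and $f(0)$ are the values at $\pm1$ of a holomorphic function bounded by $C$ on a disc of radius $e^{\delta\nu^2}$. Their difference tends to $0$ by Cauchy's inequality. ∎

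## 4. Cartesian closedness

**4.1. Definition (Admissible sets).** A subset $Y$ of a convenient vector space is *admissible* if
$$\{f(\cdot,c(t)):t\in J\}\ \text{ is bounded in }C^\omega(\mathbb R,\mathbb R)$$
for all $f\in C^\omega(\mathbb R\times Y,\mathbb R)$, all smooth curves $c$ in $Y$, and all compact intervals $J$.

The next lemma is an interpolation argument of the kind used by Bonet and Domański [5].

**4.2. Lemma.** *Let $\varphi\in C^\infty(\mathbb R^2,\mathbb R)$, and suppose that $\{\varphi(\cdot,t):t\in J\}$ is bounded in $C^\omega(\mathbb R,\mathbb R)$ for each compact interval $J$. Then $s\mapsto\varphi(s,\cdot)$ is a real analytic curve in $C^\infty(\mathbb R,\mathbb R)$.*

*Proof.* By 1.1.1 it suffices to treat the curve in $C^j(J)$, for $s\in[-1,1]$ after an affine change of variable. Expand $\varphi(s,t)=\sum a_k(t)T_k(s)$ in Chebyshev polynomials. By 1.1.3 we have $\|a_k\|_{C^0(J)}\le C\varrho^{-k}$ for some $\varrho>1$. Since $\varphi$ is smooth, $\|a_k\|_{C^{2j}(J)}$ is bounded in $k$. The interpolation inequality
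$$\|a\|_{C^j}\le C_j\|a\|_{C^0}^{1/2}\|a\|_{C^{2j}}^{1/2}$$
gives $\|a_k\|_{C^j(J)}=O(\varrho^{-k/2})$. So the series converges in $C^j(J,\mathbb C)$, uniformly for $s$ in a complex ellipse around $[-1,1]$. ∎

**4.3. Theorem (Exponential law).** *Let $X$ and $Y$ be admissible. A mapping $f:X\times Y\to G$ is real analytic if and only if $f^\vee:X\to C^\omega(Y,G)$ is well defined and real analytic. The resulting bijection $(*)$ is a bornological isomorphism.*

*Conversely, if $(*)$ holds for $Y$ and $X=G=\mathbb R$, then $Y$ is admissible.*

Thus the admissible sets form the largest class containing $\mathbb R$ on which the law holds. The division into cases below is that of [10], 5.12, and of [14].

*Proof.* For $\lambda\in G'$, a $C^\alpha$-curve $c_1$ in $X$, and a $C^\beta$-curve $c_2$ in $Y$, put
$$\varphi(s,t)=\lambda f(c_1(s),c_2(t)).$$
By 1.1.1, $f^\vee$ is real analytic if and only if each $s\mapsto\varphi(s,\cdot)$ is a $C^\alpha$-curve in $C^\beta(\mathbb R,\mathbb R)$.

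$(\Leftarrow)$ Take $\alpha=\beta$. Then $\varphi$ is $C^\alpha$ by 1.1.4, and so is its restriction to the diagonal.

$(\Rightarrow)$ Constant curves $c_1$ show that $f^\vee$ is well defined. If $\alpha=\beta$, then $\varphi$ is $C^\alpha$, and 1.1.4 applies.

If $\alpha=\omega$ and $\beta=\infty$, then $\varphi$ is smooth, and $(s,y)\mapsto\lambda f(c_1(s),y)$ is real analytic on $\mathbb R\times Y$. Since $Y$ is admissible, 4.2 applies.

If $\alpha=\infty$ and $\beta=\omega$, the same argument for $X$ shows that $t\mapsto\varphi(\cdot,t)$ is real analytic into $C^\infty(\mathbb R,\mathbb R)$. Now exchange the variables by 1.1.4.

Both directions of $(*)$ are bounded, since by 1.2 this can be tested with point evaluations.

For the converse, $s\mapsto f(s,c(\cdot))$ is a real analytic curve in the Banach space $C(J)$. It extends holomorphically by 1.1.2, and this gives the required boundedness by 1.1.3. ∎

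**4.4. Lemma (Scalar criterion).** *Suppose that every surface-analytic function on $Y$ is bounded on each sequence in $Y$ which is Mackey convergent to a point of $Y$. Then $Y$ is admissible.*

*Proof.* Let $f\in C^\omega(\mathbb R\times Y,\mathbb R)$ and $\lambda\in C^\omega(\mathbb R,\mathbb R)'$, and put $g(y)=\lambda(f(\cdot,y))$. For a surface $p$ in $Y$ the function $(u,s)\mapsto f(s,p(u))$ is real analytic on an open set. So $g\circ p$ is real analytic by 1.1.4, and $g$ is surface-analytic.

A smooth curve $c$ maps convergent sequences to Mackey convergent ones. Hence $g$ is bounded on $c(J)$. Since $\lambda$ was arbitrary, $Y$ is admissible. ∎

**4.5. Theorem (Domains for the exponential law).** *The following sets are admissible, so $(*)$ holds for any two of them.*

1. *All subanalytic subsets of $\mathbb R^n$.*
2. *All $c^\infty$-closed convex subsets of convenient vector spaces.*
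3. *All sets $Y\subseteq E$ such that each bounded set lies in some $B$ for which $Y\cap E_B$ is cuspidal in $E_B$. These include $c^\infty$-open sets, convex sets with nonempty $c^\infty$-interior, and Hölder sets.*
4. *Finite products of admissible sets.*

*Proof.* In the first three cases 4.4 applies, by 3.1, 3.3, and 2.2 respectively.

For (4), let $X$ and $Y$ be admissible. We first show that $\mathbb R\times X$ is admissible. For $f\in C^\omega(\mathbb R^2\times X,\mathbb R)$ the associated map $X\to C^\omega(\mathbb R^2,\mathbb R)$ is real analytic by 4.3. So it is bounded on compact pieces of smooth curves. Restricting to the lines $\mathbb R\times\{u\}$, with $u$ in a compact set, gives the assertion.

Now let $f\in C^\omega(\mathbb R\times X\times Y,\mathbb R)$, and let $(c_1,c_2)$ be a smooth curve in $X\times Y$. By 4.3 the associated map
$$Y\to C^\omega(\mathbb R\times X,\mathbb R)\cong C^\omega(X,C^\omega(\mathbb R,\mathbb R))$$
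is real analytic, hence bounded on $c_2(J)$. A bounded subset of the space on the right is uniformly bounded on $c_1(J)$. ∎

**4.6. Corollary (Cartesian closedness).** *The category of $c^\infty$-closed convex subsets of convenient vector spaces and real analytic mappings is cartesian closed.*

*Proof.* Products of such sets are of the same kind. If $K\subseteq G$ is $c^\infty$-closed and convex, then so is
$$C^\omega(Y,K)=\{f\in C^\omega(Y,G):f(Y)\subseteq K\},$$
because point evaluations are bounded and linear. By 4.5, $(*)$ restricts to $C^\omega(X\times Y,K)\cong C^\omega(X,C^\omega(Y,K))$. ∎

Closedness cannot be omitted in 4.5.2, even for linear subspaces.

**4.7. Example.** *The space $Y\subseteq\ell^2$ of finitely supported sequences is not admissible.*

*Proof.* The function $f(s,y)=\sum_ny_ne^{-n}/(s^2+n^{-2})$ is smooth on $\mathbb R\times\ell^2$. By Baire's theorem and the identity theorem, each real analytic curve in $Y$ lies in some $\mathbb R^N$. So $f$ is real analytic on $\mathbb R\times Y$. Bump functions with disjoint supports give a smooth curve in $Y$ with $c(1/n)=e^{-n}e_n$. The function $f(\cdot,c(1/n))$ has poles at $\pm i/n$. ∎

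## 5. Automatic smoothness

We test smoothness by the differences $\Delta_rh(t)=h(t+r)-h(t)$. Marchaud's theorem, see [6], says the following. If $h$ is continuous and $\Delta_r^Lh=O(r^M)$ uniformly on an interval as $r\to0+$, for some $L\ge M$, then $h$ is $C^{M-1}$ in its interior. We use it in the following form.

**5.1. Lemma.** *Let $h:\mathbb R\to\mathbb R$ be continuous and not smooth. Then there are $M$ and a compact interval $J$ such that, for each $L\ge M$, the inequality*
$$|\Delta_r^Lh(t)|>2^Lr^M$$
*has solutions $(t,r)$ with $t\in J$ and arbitrarily small $r>0$.* ∎

**5.2. Theorem (Closed convex sets).** *A surface-analytic function $f$ on a closed convex subset $K$ of a Fréchet space is real analytic.*

*Proof.* Let $c$ be a smooth curve in $K$. Then $h=f\circ c$ is continuous by 3.3. Suppose that it is not smooth, and take $M$ and $J$ from 5.1. In a Fréchet space, countably many bounded sets are absorbed by a single one. Passing to some $E_B$, we may therefore assume that $E$ is a Banach space in which all derivatives of $c$ are bounded on $J+[0,1]$.

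Below, $C_L\ge2L$ denotes a constant depending only on $L$ and $c$, large enough for all the estimates in which it occurs. For each $L\ge M$ choose $t=t_L$ and $r=r_L$ as in 5.1, with $C_L\le r^{-1/L}$. Passing to a subsequence and translating, we may assume that $c(t_L)\to0\in K$.

Put $e_j=\Delta_r^jc(t)$, so that $\|e_j\|\le C_Lr^j$ for $1\le j\le L$. By Newton's formula,
$$c(t+ir)=e_0+\sum_{j=1}^L\binom ije_j\qquad(0\le i\le L).$$
The points $\big(\binom i1,\dots,\binom iL\big)$ span a nondegenerate simplex in $\mathbb R^L$. Choose a cube $b+\eta[-1,1]^L$ inside it, depending only on $L$, and put
$$A(w)=e_0+\sum_{j=1}^L(b_j+\eta w_j)e_j,\qquad w_j(\tau)=\frac1\eta\Big(\binom\tau j-b_j\Big).$$
Then $A(w(i))=c(t+ir)$. So $A$ maps the simplex $\Sigma$ with vertices $w(0),\dots,w(L)$ into $K$, and $\Sigma$ contains $[-1,1]^L$.

For complex $w$ with $|w_j|\le r^{-j/2}$ we have $\|A(w)\|\le\|c(t)\|+C_Lr^{1/2}$, which tends to $0$ as $L\to\infty$. Hence 3.2 applies to a subsequence, with $d_j=\frac j2\log\frac1r$. It gives $C,\delta>0$, independent of $L$, and holomorphic extensions $\Phi$ of $f\circ A$ with
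$$|\Phi|\le C\quad\text{on }\{|w_j|<r^{-\delta j/2}\}.$$
For large $L$ this polydisc contains $\Sigma$. Then $\Phi=f\circ A$ on all of $\Sigma$, by 2.2 and the identity theorem.

Since $|w_j(\tau)|\le C_L\max(1,|\tau|)^j$, the function $\Phi(w(\tau))$ is holomorphic and bounded by $C$ for $|\tau|\le R=r^{-\delta/4}$, once $L$ is large. At $\tau=i\in\{0,\dots,L\}$ it takes the value $h(t+ir)$. Its $L$-th difference with step $1$ is bounded by the maximum of its $L$-th derivative on $[0,L]$. So Cauchy's inequality gives
$$|\Delta_r^Lh(t)|\le C\,L!\,(R/2)^{-L}\le C\,C_L\,r^{\delta L/4}<r^M$$
for large $L$, a contradiction. ∎

**5.3. Example.** *Theorem 5.2 fails for the set $K$ of probability measures in the space $\mathcal D'(S^1)$ of distributions.*

*Proof.* Put $f(\mu)=\sum_k2^{-k}\langle\mu,\cos2^k\theta\rangle$. The curve of Dirac measures $t\mapsto\delta_t$ is smooth, but $f(\delta_t)=\sum2^{-k}\cos2^kt$ is not.

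Let $p$ be a surface in $K$, defined near $0$. The linear map $\phi\mapsto\langle p(\cdot),\phi\rangle$ from $C^\infty(S^1)$ to the Silva space of real analytic germs at $0$ is bounded, by [10], 4.6. By Grothendieck's factorization theorem it maps continuously into one Banach step. So the functions $u_k=\langle p(\cdot),\cos2^k\theta\rangle$ are holomorphic and $O(2^{ks})$ on a fixed complex neighborhood of $0$, for some $s$.

At real points $|u_k|\le1$. By the two constants theorem, $u_k=O(2^{k/2})$ on a smaller complex neighborhood. Hence $f\circ p=\sum2^{-k}u_k$ is real analytic. ∎

For semianalytic sets we approximate short pieces of a smooth curve by members of one real analytic family of curves. The construction follows the pattern of Artin's approximation theorem [1], with Tougeron's form of the implicit function theorem [16]. Analytic approximation was used by Thilliez [15] to give a new proof of Joris' theorem.

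**5.4. Lemma (Approximation by real analytic families).** *Let $X\subseteq\mathbb R^n$ be closed and semianalytic, and let $c:\mathbb R\to X$ be smooth. Let $t_\nu\to t_0$, let $0<\rho_\nu\to0$, and let $m\in\mathbb N$. Then there are $\delta>0$, a real analytic manifold $N$, a real analytic map $P:N\times(-\delta,\delta)\to X$, and points $w_\nu$ in a compact subset of $N$, such that for infinitely many $\nu$*
$$|P(w_\nu,\tau)-c(t_\nu+\rho_\nu\tau)|\le\rho_\nu^m\qquad(|\tau|<\delta).$$

*Proof.* Assume $c(t_0)=0$, and put $c_\nu(\tau)=c(t_\nu+\rho_\nu\tau)$. By 1.3.4 there are finitely many real analytic functions $g_j$ and index sets $\mathcal A_a$ such that
$$X=\big\{\max_a\min_{j\in\mathcal A_a}g_j\ge0\big\}\quad\text{near }0.$$
All limits and $O$-estimates are taken along a fixed free ultrafilter on $\mathbb N$. A sequence is *negligible* if it is $O(\rho_\nu^k)$ for every $k$. We write $\|\cdot\|$ for the supremum norm on the complex disc $|\tau|\le1$.

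**Step 1.** *A prime ideal.* Let $\gamma_\nu$ be the Taylor polynomial of $c_\nu$ at $0$, of a degree tending to infinity sufficiently slowly. Then $\gamma_\nu-c_\nu$ is negligible on $[-1,1]$. Moreover, for each $k$, $\gamma_\nu$ is within $O(\rho_\nu^k)$ in norm of its Taylor polynomial of degree less than $k$.

The latter is a polynomial in $\rho_\nu\tau$ with bounded coefficients, whose constant term tends to $0$. Its composite with a convergent power series $u\in\mathbb R\{x\}$ is therefore bounded on a disc of radius comparable to $1/\rho_\nu$. So $u\circ\gamma_\nu$ is also within $O(\rho_\nu^k)$ of a polynomial of degree less than $k$.

Consequently, either $\|u\circ\gamma_\nu\|$ is negligible, or $u\circ\gamma_\nu/\|u\circ\gamma_\nu\|$ converges uniformly to a nonzero polynomial. It follows that
$$I=\{u\in\mathbb R\{x\}:\|u\circ\gamma_\nu\|\text{ is negligible}\}$$
is a prime ideal. Put $\tilde g_j=0$ if $g_j\in I$ and $\tilde g_j=g_j$ otherwise, and let $\sigma=\max_a\min_{j\in\mathcal A_a}\tilde g_j$. Then $\sigma\ge0$ on $X$ near $0$.

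**Step 2.** *Correcting approximate solutions.* Let $k$ be the height of $I$. By the Jacobian criterion, see [16], there are $F=(F_1,\dots,F_k)\in I^k$, a $k\times k$ minor $D\notin I$ of $dF$, and an element $T\notin I$ with $TI\subseteq(F_1,\dots,F_k)$. If $k=0$, take $D=T=1$. Put
$$H=D\,T\prod_{g_j\notin I}g_j\ \notin I .$$
Cramer's rule gives a real analytic matrix $A$ with $dF\cdot A=D\cdot\mathrm{Id}$. Then
$$F\big(x+H\tfrac HDAu\big)=F(x)+H^2\big(u+R(x,u)\big),$$
where $R$ is real analytic and vanishes to second order at $u=0$. Solving $u+R(x,u)=-v$, we obtain a real analytic map near $0$ of the form
$$\Psi(x,v)=x+H(x)\eta(x,v),\qquad\eta(x,0)=0,\qquad F(\Psi(x,v))=F(x)-H(x)^2v .$$

**Claim.** *If $(x,v)$ is near $0$, $H(x)\ne0$, $F(x)=H(x)^2v$, and $\sigma(x)\ge0$, then $\Psi(x,v)\in X$.*

Indeed, in passing from $x$ to $\Psi(x,v)$ each factor of $H$ changes by $O(|H(x)||v|)$, so it keeps its sign. At $\Psi(x,v)$ we thus have $F=0$ and $T\ne0$. So the $g_j\in I$ vanish there, while the other $g_j$ have the same signs as at $x$. This proves the claim.

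**Step 3.** *Reduction to finitely many parameters.* Put $\varepsilon_\nu=\|H\circ\gamma_\nu\|$, so that $\varepsilon_\nu\ge\rho_\nu^\ell$ for some $\ell$. Choose $\delta<1$ such that the limit of $H\circ\gamma_\nu/\varepsilon_\nu$ has no zeros in $0<|\tau|\le\delta$. From now on estimates refer to $|\tau|\le\delta$. By Hurwitz' theorem,
$$H\circ\gamma_\nu=Q_\nu U_\nu,$$
where the $Q_\nu$ are real monic polynomials of a fixed degree $d$ tending to $\tau^d$, and $U_\nu/\varepsilon_\nu$ converges to a function without zeros.

Consider division by a monic polynomial of fixed degree whose zeros are near $0$. By Cauchy's formula, quotient and remainder are uniformly bounded linear functions of the dividend, and they depend analytically on the divisor.

Let $q=2\ell+m+1$, and divide:
$$\gamma_\nu=\beta_\nu+\tau^qQ_\nu^2\,\xi_\nu,\qquad\deg\beta_\nu<q+2d .$$
Since $\gamma_\nu$ is within $O(\rho_\nu^q)$ of a polynomial of degree less than $q$, we have $\xi_\nu=O(\rho_\nu^q)$. Therefore
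$$u\circ\beta_\nu=u\circ\gamma_\nu+Q_\nu^2\cdot O(\rho_\nu^q)\qquad\text{for each }u\in\mathbb R\{x\}, \tag{1}$$
where the $O$-term is holomorphic.

For $g_j\notin I$ we have $|Q_\nu|\le C\rho_\nu^{-\ell}|g_j\circ\gamma_\nu|$ pointwise. So (1) gives $g_j\circ\beta_\nu=(1+o(1))\,g_j\circ\gamma_\nu$. As $\sigma\circ c_\nu\ge0$, the negative part of $\sigma\circ\beta_\nu$ is negligible on $[-\delta,\delta]$.

Now let $z=(\beta,Q)$, with $\deg\beta<q+2d$ and $Q$ monic of degree $d$, range over a small compact ball $Z_0$ around $(0,\tau^d)$. Divide again:
$$H\circ\beta=Q\,U_z+R_z,\qquad F\circ\beta=Q^2V_z+R'_z .$$
All terms are real analytic in $(z,\tau)$. The function
$$\Theta(z)=|R_z|+|R'_z|+\max_{-\delta\le\tau\le\delta}\max\big(0,-\sigma(\beta(\tau))\big)$$
is continuous and subanalytic on $Z_0$; here $|R|$ is the Euclidean norm of the coefficients.

At $z_\nu=(\beta_\nu,Q_\nu)$ it is negligible, by (1) and the preceding paragraph. In particular it vanishes at the center of $Z_0$. By 1.3.5 it has zeros $z'_\nu$ at negligible distance from $z_\nu$. By (1),
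$$U_{z'_\nu}=U_\nu+O(\rho_\nu^q),\qquad V_{z'_\nu}=O(\rho_\nu^q).$$
Fix a small $\kappa>0$ and a large $C$. Then $z'_\nu$ belongs to the subanalytic set $Z$ of all $z\in Z_0$ with $\Theta(z)=0$, $U_z(0)\ne0$, and
$$C^{-1}\le U_z(\tau)/U_z(0)\le C,\qquad|V_z(\tau)|\le\kappa\,U_z(\tau)^2\qquad(-\delta\le\tau\le\delta). \tag{2}$$
For $z\in Z$ put
$$P(z,\tau)=\Psi\big(\beta(\tau),\,V_z(\tau)/U_z(\tau)^2\big).$$
By the claim, $P(z,\tau)\in X$ whenever $Q(\tau)\ne0$. Since $X$ is closed, this holds for all $\tau$. Moreover
$$P(z'_\nu,\cdot)-c_\nu=O(\rho_\nu^{q-2\ell})=O(\rho_\nu^{m+1}).$$

**Step 4.** *Real analytic dependence on the parameter.* Apply 1.3.2 to $Z$. Infinitely many $z'_\nu$ come from a bounded part of one quadrant. Parametrize the closure of this quadrant by signed squares, and then apply 1.3.3 to the function $U_z(0)$.

This yields a real analytic map $\varphi:N\to Z_0$ with the following properties. The set $\varphi^{-1}(Z)$ is dense. The function $e(w)=U_{\varphi(w)}(0)$ is locally a monomial times a unit. Infinitely many $z'_\nu$ are of the form $\varphi(w_\nu)$ with $w_\nu$ in a compact set.

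By (2) and density, $|U|\le C|e|$ and $|V|\le\kappa C^2e^2$ on $N\times(-\delta,\delta)$. A real analytic function dominated by a monomial is divisible by it. So $U/e$ and $V/e^2$ are real analytic, and $U/e\ge C^{-1}$. Hence $V/U^2$ is real analytic, and $P(\varphi(w),\tau)$ extends to a real analytic map on $N\times(-\delta,\delta)$. It has values in $X$ because $X$ is closed. ∎

**5.5. Theorem (Closed semianalytic sets).** *A surface-analytic function $f$ on a closed semianalytic set $X\subseteq\mathbb R^n$ is real analytic.*

*Proof.* Let $\pi$ be a proper real analytic map onto $X$, as in 1.3.1. Since $f\circ\pi$ is real analytic, $f$ is continuous and subanalytic. By 1.3.5 it is Hölder continuous on compact sets.

Suppose that $h=f\circ c$ is not smooth for some smooth curve $c$ in $X$. By 5.1 there are $t_\nu\in J$ and $r_\nu\le\nu^{-4}$ with
$$|\Delta_{r_\nu}^\nu h(t_\nu)|>2^\nu r_\nu^M .$$
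Restrict $\nu$ to an infinite set along which $t_\nu$ converges. Put $\rho_\nu=r_\nu^{1/2}$ and $h_\nu(\tau)=h(t_\nu+\rho_\nu\tau)$. Let $\theta$ be a Hölder exponent of $f$ near $c(J)$, and fix integers $L>2M$ and $m>2M/\theta$.

By 5.4, for infinitely many $\nu$ we have
$$h_\nu=f(P(w_\nu,\cdot))+O(\rho_\nu^{\theta m})\quad\text{on }(-\delta,\delta).$$
The function $f\circ P$ is real analytic, and the $w_\nu$ lie in a compact set. Therefore, uniformly for $|\tau|\le\delta/2$,
$$\Delta_{\rho_\nu}^Lh_\nu(\tau)=O(\rho_\nu^L+\rho_\nu^{\theta m})=o(r_\nu^M).$$
Since $\nu\rho_\nu\to0$, we conclude that
$$|\Delta_{r_\nu}^\nu h(t_\nu)|=|\Delta_{\rho_\nu}^{\nu-L}\Delta_{\rho_\nu}^Lh_\nu(0)|\le2^{\nu-L}\,o(r_\nu^M),$$
a contradiction. ∎

**5.6. Remark.** Let $a,b$ be coprime positive integers and $X=\{(t^a,t^b):t\in\mathbb R\}$. Along a surface in $X$, the function $t$ is a quotient of real analytic germs and is integral over the normal ring $\mathbb R\{u,v\}$. So $t$ is surface-analytic on $X$, and 5.5 specializes to Joris' theorem [8].

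The last example is modeled on Gabrielov's formal relation between real analytic functions [7].

**5.7. Example.** *There is a closed subanalytic set $X\subseteq\mathbb R^4$ carrying a surface-analytic function which is not smooth along all smooth curves.*

*Proof.* Put $S(q,a)=\int_0^ae^{-b}(1-qb)^{-1}db$. Let $X$ be the set of all $(q,p,A,B)$ with $0\le q\le\frac14$ such that
$$p=qa,\qquad Ae^{-a}+B=S(q,a)\qquad\text{for some }a\in[-1,1].$$
It is closed and subanalytic, being a proper projection of a closed semianalytic set. Let $f=p^2/q$ for $q>0$, and $f=0$ for $q=0$.

**Claim.** *$f$ is surface-analytic.*

It suffices to consider a germ of a surface with $q(0)=0$ and $q\not\equiv0$. Complexify it on a ball where $|p|<\frac12$, and put $a=p/q$. Since
$$S=a\int_0^1e^{-\theta a}(1-\theta p)^{-1}d\theta,$$
the equation $Ae^{-a}+B=S$ continues analytically to the connected set $\{q\ne0\}$.

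Suppose that $a$ is not holomorphic. Then there is a holomorphic disc in the ball, with coordinate $\zeta$, on which $q\not\equiv0$ and $a$ has a pole at $\zeta=0$. In particular $q$ vanishes at $\zeta=0$. Approach $0$ along an arc on which $a$ is real and tends to $+\infty$. On this arc $e^{-a}$ vanishes to infinite order, and $|qb|<\frac12$ for $0\le b\le a$. Expanding the geometric series in $S$ gives
$$B(\zeta)=\sum_{n<N}n!\,q(\zeta)^n+O(|\zeta|^N)\qquad\text{for every }N.$$
So the Taylor series of $B$ is $\sum n!\,q^n$. This diverges, as one sees in a coordinate in which $q$ is a power of $\zeta$. Hence $a$ is holomorphic, and so is $f=pa$.

**Claim.** *$f$ is not smooth along all smooth curves.*

Choose a smooth function $\beta$ with Taylor series $\sum n!\,q^n$ at $0$. For $(u,v)$ near $0$ put
$$q=u^2+v^2,\qquad p=u^2-v^2,\qquad a=p/q,\qquad B=\beta(q),\qquad A=e^a\big(S(q,a)-\beta(q)\big).$$
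From $\int_0^ab^ne^{-b}db=n!\big(1-e^{-a}\sum_{k\le n}a^k/k!\big)$ we get, for each $N$,
$$A=-\sum_{n<N}\sum_{k\le n}\frac{n!}{k!}\,p^kq^{n-k}+q^N\psi_N(q,a)$$
with a smooth function $\psi_N$. The last term is $C^{2N-1}$ in $(u,v)$, because $a$ is homogeneous of degree $0$. So $(q,p,A,B)$ is a smooth map into $X$.

Its composite with $f$ is $(u^2-v^2)^2/(u^2+v^2)$, which is not $C^2$. By Boman's theorem [4], this function fails to be smooth along some smooth curve. ∎
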